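\documentclass[12pt]{article}
\usepackage[a4paper, total={7in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremIntro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\MD}{\mathcal D}
\newcommand{\MH}{\mathcal H}

\title{Equivariant Volumes of Hypersimplices by Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Clarke and K\"olbl proved that the equivariant volume of the hypersimplex, under the action of the symmetric group, is the permutation character of hypersimplicial decorated ordered set partitions. We give a short and self-contained proof of their theorem, including its explicit character formula. The main step is an equivariant bijection that uses division with remainder to turn a decorated ordered set partition into a hypersimplicial one together with a vector of non-negative integers.
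\end{abstract}

\section{Introduction}

The numbers of lattice points in the dilations of a lattice polytope are encoded by its $h^*$-polynomial, whose value at $1$ is the normalised volume. A basic example is the \emph{hypersimplex}
\[
\Delta_{k,n} = \{x \in [0,1]^n : x_1 + \dots + x_n = k\}, \qquad 0<k<n,
\]
whose normalised volume is an Eulerian number. Katzman \cite{Katzman} expressed its $h^*$-polynomial as an alternating sum. A positive formula was conjectured by Early \cite{EarlyConj} and established by Kim \cite{Kim}. It counts the following objects by a statistic called the winding number.

\begin{definition}\label{def: dosp}
Let $m \ge 1$. A \emph{decorated ordered set partition} of type $(m,n)$, or \emph{$(m,n)$-DOSP}, is a cyclic sequence of pairs $((L_1,\ell_1),\dots,(L_p,\ell_p))$ in which the \emph{blocks} $L_i$ are non-empty sets that partition $\{1,\dots,n\}$, and the \emph{decorations} $\ell_i$ are positive integers with sum $m$. It is \emph{hypersimplicial} if $\ell_i < |L_i|$ for all $i$.
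\end{definition}

\noindent \textbf{Equivariant Ehrhart theory.}
For a polytope with a finite group of symmetries, Stapledon \cite{Stapledon} refined the $h^*$-polynomial to a series $H^*[t]$ whose coefficients are virtual characters. He conjectured that the \emph{equivariant volume} $H^*[1]$ is a permutation character whenever $H^*[t]$ is a polynomial whose coefficients are genuine characters \cite[Conjecture~12.2]{Stapledon}. The symmetric group $S_n$ acts on $\Delta_{k,n}$ by permuting coordinates, and on DOSPs by relabelling the elements of the blocks. Elia, Kim and Supina \cite{EKS} settled the conjecture for $\Delta_{k,n}$ under cyclic rotation of the coordinates. Clarke and K\"olbl settled it for the whole of $S_n$.

\begin{theoremIntro}[{\cite[Theorem~4.1]{CK}}; Theorem~\ref{thm: main} below]
The equivariant volume $H^*(\Delta_{k,n};S_n)[1]$ is the character of $S_n$ permuting the hypersimplicial $(k,n)$-DOSPs.
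\end{theoremIntro}

Most of their proof is spent on counting the non-hypersimplicial DOSPs fixed by a permutation. They sort these by the rotation that the permutation induces, apply inclusion--exclusion to orbits of offending blocks, count each intersection, and collapse the resulting fivefold sum with an identity for Stirling numbers. In \cite[Section~6]{CK} they ask for a simpler argument.

We replace that whole count by one bijection, which does not depend on the permutation. For $m<n$, it identifies $(m,n)$-DOSPs with pairs consisting of a hypersimplicial $(k,n)$-DOSP, for some $k \le m$, and a vector in $\ZZ_{\ge 0}^n$ with coordinate sum $m-k$. After this, the only DOSPs whose fixed points must be counted are the unrestricted ones, and that takes a few lines.

The shape of the bijection is that of Worpitzky's identity, and it has a linear precursor. Early \cite[Theorem~9]{EarlyPlates} announced an isomorphism of this shape between $S_n$-modules of \emph{plates}, coming from the tiling of a dilated simplex by hypersimplices. Those modules differ in general from the permutation modules of DOSPs: the character for the $m$-th dilated simplex vanishes when $m$ and all cycle lengths have a common factor. Ocneanu \cite{Ocneanu} related hypersimplicial DOSPs bijectively to permutations, by an algorithm that uses the order of $\{1,\dots,n\}$. Recently, Jiang \cite{Jiang} used generating functions to find the Frobenius characteristic of hypersimplicial DOSPs drawn on a circle with a marked origin. Our way of cutting a sequence into pieces is in the spirit of Gessel's hook factorisation \cite{Gessel}, and pairs $(L,\ell)$ with $0<\ell<|L|$ also underlie Stembridge's codes \cite{Stembridge}. To our knowledge, the bijection itself is new.

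\medskip
\noindent \textbf{Overview and results.}
Section~\ref{sec: prelim} sets up notation. In Section~\ref{sec: H*} we evaluate $H^*[1]$, by a condensed form of Katzman's method as it is used in \cite{CK}. In Section~\ref{sec: dosp} we construct the bijection, Theorem~\ref{thm: bijection}, and deduce the main theorem. No outside result is used in these proofs. Section~\ref{sec: discussion} records an extension to other slices of cubes.

\section{Preliminaries and notation}\label{sec: prelim}

\noindent \textbf{General notation.}
Let $[n]=\{1,\dots,n\}$ and $\NN=\{0,1,2,\dots\}$. The indicator vector of a set $U$ is $e_U$, the sum of the coordinates of a vector $y$ is $|y|$, and the coefficient of $x^j$ in a series $F$ is $[x^j]F$. We use three families of $S_n$-sets: the set $\MD_m$ of $(m,n)$-DOSPs, its subset $\MH_m$ of hypersimplicial DOSPs, and
\[
Y_j=\{y\in\NN^n : |y|=j\}.
\]
For an $S_n$-set $X$, we write $X^\sigma$ for the set of elements fixed by $\sigma$. The permutation character of $X$ is $\sigma\mapsto|X^\sigma|$.

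\medskip
\noindent \textbf{Cycle data.}
From now on, $\sigma\in S_n$ is a permutation with cycle lengths $s=(s_1,\dots,s_r)$. Put
\[
Q(x)=\prod_{i=1}^r(1-x^{s_i})=\sum_{h\ge0}c_hx^h
\qquad\text{and}\qquad
a_m=\gcd(m,s_1,\dots,s_r)\,m^{r-1} \quad (m\ge1).
\]
Expanding the product shows that
\begin{equation}\label{eq: support}
c_h\neq0 \quad\Longrightarrow\quad h=\sum_{i\in S}s_i \ \text{ for some } S\subseteq[r].
\end{equation}
A vector is fixed by $\sigma$ exactly when it is constant on each cycle, so
\begin{equation}\label{eq: Y}
\sum_{j\ge0}|Y_j^\sigma|\,x^j=\frac1{Q(x)}.
\end{equation}

\noindent \textbf{The equivariant $H^*$-series.}
The permutation matrix $\rho(\sigma)$ satisfies $\det(I-t\rho(\sigma))=Q(t)$. Stapledon's definition of $H^*=H^*(\Delta_{k,n};S_n)$ therefore reads
\begin{equation}\label{eq: def}
\sum_{d\ge0}\bigl|(d\Delta_{k,n}\cap\ZZ^n)^\sigma\bigr|\,t^d=\frac{H^*[t](\sigma)}{Q(t)}.
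\end{equation}

\section{The equivariant \texorpdfstring{$H^*$}{H*}-polynomial}\label{sec: H*}

This section contains all the Ehrhart theory that we need.

\begin{proposition}\label{prop: volume}
Let $0<k<n$. Then $H^*[t](\sigma)$ is a polynomial, and
\[
H^*[1](\sigma)=\sum_{h=0}^{k-1}c_h\,a_{k-h}.
\]
\end{proposition}

\begin{proof}
For every $m\ge1$, multiplying $r$ finite geometric series gives
\begin{equation}\label{eq: box}
\frac{Q(x^m)}{Q(x)}=\sum_{v\in\{0,\dots,m-1\}^r}x^{s\cdot v}.
\end{equation}
The $\sigma$-fixed lattice points of $d\Delta_{k,n}$ correspond to the vectors $v\in\{0,\dots,d\}^r$ with $s\cdot v=kd$. By \eqref{eq: box}, their number is
\begin{equation}\label{eq: count}
[x^{kd}]\frac{Q(x^{d+1})}{Q(x)}=\sum_{h=0}^{k-1}c_h\,[x^{(k-h)d}]\frac{x^h}{Q(x)},
\end{equation}
where the terms with $h\ge k$ are absent because $h(d+1)>kd$ for them.

Fix $h<k$ and let $m=k-h$. By \eqref{eq: box} again, $x^h/Q(x)=\sum_v x^{h+s\cdot v}/Q(x^m)$. Keep only the terms whose exponent is divisible by $m$, and write $t=x^m$. Since the denominator is a polynomial in $x^m$, we get
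\[
\sum_{d\ge0}t^d\,[x^{md}]\frac{x^h}{Q(x)}=\frac{P_h(t)}{Q(t)},
\qquad\text{where}\qquad
P_h(t)=\sum_{\substack{v\in\{0,\dots,m-1\}^r\\ m\,\mid\,h+s\cdot v}}t^{(h+s\cdot v)/m}.
\]
Together with \eqref{eq: def} and \eqref{eq: count}, this shows that $H^*[t](\sigma)$ is the polynomial $\sum_{h=0}^{k-1}c_hP_h(t)$.

Finally, $P_h(1)$ is the size of the fibre over $-h$ of the homomorphism $(\ZZ/m\ZZ)^r\to\ZZ/m\ZZ$ given by $v\mapsto s\cdot v$. The image has order $m/\gcd(m,s_1,\dots,s_r)$, so every non-empty fibre has $a_m$ elements. If $c_h\ne0$, then $-h$ lies in the image by \eqref{eq: support}. Hence $c_hP_h(1)=c_ha_{k-h}$.
\end{proof}

The identity $H^*[t](\sigma)=\sum_h c_hP_h(t)$ obtained on the way is the coefficient formula of \cite[Theorem~3.3]{CK}.

\section{Decorated ordered set partitions}\label{sec: dosp}

Here is the full statement of the theorem of Clarke and K\"olbl.

\begin{theorem}\label{thm: main}
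Let $0<k<n$. Then $H^*(\Delta_{k,n};S_n)[1]$ is the permutation character of $\MH_k$. If $\sigma\in S_n$ has $r$ cycles, of which $\lambda_j$ have length $j$, and $g$ is the greatest common divisor of $k$ and the cycle lengths, then
\[
H^*[1](\sigma)=|\MH_k^\sigma|
=g\sum_{h=0}^{k-1}\Biggl(\,\sum_{\substack{I\in\NN^{k-1}\\ \sum_j jI_j=h}}(-1)^{|I|}\binom{\lambda_1}{I_1}\cdots\binom{\lambda_{k-1}}{I_{k-1}}\Biggr)(k-h)^{r-1}.
\]
\end{theorem}

We construct the bijection in Section~\ref{sec: merging} and count its fixed points in Section~\ref{sec: proof}.

\subsection{Merging blocks}\label{sec: merging}

\begin{theorem}\label{thm: bijection}
For $0<m<n$, there is an $S_n$-equivariant bijection
\[
\MD_m\ \longrightarrow\ \bigsqcup_{k=1}^{m}\MH_k\times Y_{m-k}.
\]
\end{theorem}

The map reads around a DOSP and keeps merging blocks for as long as the size of the merged block divides the current decoration. The first non-zero remainder becomes the new decoration, and the quotients are stored in a vector.

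\begin{definition}
Let $(M_1,\dots,M_p)$ be an ordered partition of a set $L$ into non-empty parts, let $b_1,\dots,b_p$ be positive integers, and put $U_j=M_1\cup\dots\cup M_j$. The sequence $((M_1,b_1),\dots,(M_p,b_p))$ is a \emph{run on $L$} if $|U_j|$ divides $b_j$ for all $j<p$, but $|U_p|$ does not divide $b_p$.
\end{definition}

\begin{lemma}\label{lem: run}
Given a run on $L$, divide with remainder to write
\[
b_j=q_j|U_j| \quad (j<p), \qquad b_p=q_p|L|+\ell,
\qquad\text{and set}\qquad y=\sum_{j=1}^p q_j\,e_{U_j}.
\]
This defines a bijection from the runs on $L$ to the pairs $(\ell,y)$ with $0<\ell<|L|$ and $y\in\NN^L$. Moreover, $b_1+\dots+b_p=\ell+|y|$.
\end{lemma}

\begin{proof}
A run amounts to a free choice of the ordered partition, of integers $q_1,\dots,q_{p-1}\ge1$ and $q_p\ge0$, and of $0<\ell<|L|$. The vector $y$ takes the value $q_j+\dots+q_p$ on $M_j$. So each $y\in\NN^L$ arises exactly once: the $M_j$ must be its level sets in decreasing order of value, $q_1,\dots,q_{p-1}$ the differences of consecutive values, and $q_p$ the least value. The last claim holds because $|y|=\sum_j q_j|U_j|$.
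\end{proof}

\begin{lemma}\label{lem: cut}
If $m<n$, then the cyclic sequence of pairs of an $(m,n)$-DOSP can be cut into runs in exactly one way.
\end{lemma}

\begin{proof}
As $m<n$, some pair $(M,b)$ has $b<|M|$. No set containing $M$ has size dividing $b$, so this pair can only be the last term of a run. We must therefore cut after it, which leaves a linear sequence ending in $(M,b)$. The first run of this sequence has to end at the first failure of divisibility. Such a failure occurs, at the latest at $(M,b)$, and the terms up to and including it do form a run. Remove them and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: bijection}]
Cut $D\in\MD_m$ into runs. If a run on $L$ corresponds to $(\ell,y_L)$ under Lemma~\ref{lem: run}, replace it by the single pair $(L,\ell)$. The result is a hypersimplicial DOSP $E$, say $E\in\MH_k$. The vectors $y_L$ are the restrictions of one vector $y\in\NN^n$, and $m=k+|y|$. We send $D$ to $(E,y)$.

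Conversely, given $(E,y)\in\MH_k\times Y_{m-k}$, replace each pair $(L,\ell)$ of $E$ by the run that corresponds to $(\ell,y|_L)$. This gives an element of $\MD_m$ cut into runs, and by Lemma~\ref{lem: cut} it has no other such cutting. So the two maps are mutually inverse. Both commute with relabelling the elements of $[n]$.
\end{proof}

\begin{example}
Let $m=8$ and $n=9$. The DOSP below is shown cut into its two runs:
\[
D=\bigl(\ \underbrace{(\{1\},1),\ (\{2\},3)}\,,\ \underbrace{(\{3,4\},2),\ (\{5,6,7,8,9\},2)}\ \bigr).
\]
The divisions are $1=1\cdot1$ and $3=1\cdot2+1$ in the first run, and $2=1\cdot2$ and $2=0\cdot7+2$ in the second. Thus $D$ is sent to $E=((\{1,2\},1),(\{3,\dots,9\},2))\in\MH_3$ together with
\[
y=e_{\{1\}}+e_{\{1,2\}}+e_{\{3,4\}}=(2,1,1,1,0,0,0,0,0)\in Y_5.
\]
\end{example}

\subsection{Proof of main result}\label{sec: proof}

It remains to count the fixed points in $\MD_m$. The count is \cite[Lemma~4.6]{CK}, and we include a proof.

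\begin{lemma}\label{lem: all}
For all $m\ge1$, we have $|\MD_m^\sigma|=a_m$.
\end{lemma}

\begin{proof}
Place the block $L_j$ at the point $\ell_1+\dots+\ell_{j-1}$ of the circle $\ZZ/m\ZZ$. This identifies $\MD_m$ equivariantly with the functions $f\colon[n]\to\ZZ/m\ZZ$ modulo adding constants: the blocks are the non-empty fibres, and the decorations are the gaps between them. The class of $f$ is fixed exactly when $f\circ\sigma=f+\tau$ for some constant $\tau$. Going once around each cycle forces $s_i\tau=0$ for all $i$, which leaves $\gcd(m,s_1,\dots,s_r)$ values of $\tau$. For each of them there are $m^r$ functions, since $f$ can be prescribed freely at one point of each cycle. Each class contains $m$ functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Count the fixed points of $\sigma$ on both sides of Theorem~\ref{thm: bijection}. By Lemma~\ref{lem: all} and \eqref{eq: Y},
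\[
\sum_{m\ge1}a_mx^m\equiv\frac1{Q(x)}\sum_{j\ge1}|\MH_j^\sigma|\,x^j \pmod{x^n}.
\]
Multiply by $Q(x)$ and take the coefficient of $x^k$, which is allowed because $k<n$. With Proposition~\ref{prop: volume}, this gives
\[
|\MH_k^\sigma|=\sum_{h=0}^{k-1}c_h\,a_{k-h}=H^*[1](\sigma).
\]
To obtain the stated formula, note that $\gcd(k-h,s_1,\dots,s_r)=g$ whenever $c_h\ne0$, by \eqref{eq: support}. The sum therefore equals $g\sum_{h=0}^{k-1}c_h(k-h)^{r-1}$. For $h<k$, the binomial theorem applied to $Q(x)=\prod_j(1-x^j)^{\lambda_j}$ shows that $c_h$ is the inner sum in the statement.
\end{proof}

\section{Discussion and open problems}\label{sec: discussion}

\noindent \textbf{Slices of larger cubes.}
Fix integers $w\ge1$ and $0<k<wn$, and let $P=\{x\in[0,w]^n : |x|=k\}$. The ordinary $h^*$-polynomial of $P$ counts the $(k,n)$-DOSPs with $\ell_i<w|L_i|$ for all $i$; see \cite{Kim}, and \cite{FM} for slices of general boxes. The argument above shows that $H^*(P;S_n)[1]$ is the permutation character of these DOSPs.

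Indeed, in Section~\ref{sec: merging} divide by $w|U_j|$ in place of $|U_j|$. Lemma~\ref{lem: run} then holds with $0<\ell<w|L|$ and $\sum_jb_j=\ell+w|y|$, and Lemma~\ref{lem: cut} holds for $m<wn$. So the congruence in the last proof holds modulo $x^{wn}$, with $Q(x^w)$ in place of $Q(x)$. On the Ehrhart side, $Q(x^{wd+1})$ replaces $Q(x^{d+1})$ in \eqref{eq: count}, and the proof continues with $m=k-wh$. Both sides come out as $\sum_{0\le h<k/w}c_h\,a_{k-wh}$.

\medskip
\noindent \textbf{Winding numbers.}
The winding number is not invariant under $S_n$, and Theorem~\ref{thm: bijection} does not keep track of it. In particular, we have not reproved the graded results of \cite{Kim,EKS}.

\begin{question}
Is there a variant of Theorem~\ref{thm: bijection}, equivariant only for cyclic rotation, that controls the winding number and so recovers those results?
\end{question}

\end{document}
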